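\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{sip}{Subgroup intersection problem, $\mathsf{SIP}(G)$}
\newtheorem*{esip}{Extended subgroup intersection problem, $\mathsf{ESIP}(G)$}

\newcommand{\SIP}{\ensuremath{\mathsf{SIP}}}
\newcommand{\ESIP}{\ensuremath{\mathsf{ESIP}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Intersections in Droms RAAGs via central amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Delgado, Ventura and Zakharov proved that in a right-angled Artin group of Droms
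type one can decide whether two finitely generated subgroups have finitely
generated intersection and, when they do, compute that intersection and the
intersections of their cosets. We give a short proof of this theorem. It has a
single inductive step: solvability of the problem is preserved by amalgamation
over a finitely generated central subgroup. The only outside tools are normal
forms in free products and linear algebra over $\ZZ$.
\end{abstract}

\section{Introduction}

By a theorem of Howson~\cite{How}, two finitely generated subgroups of a free
group have finitely generated intersection. One central generator is enough to
destroy this property. In $F(a,b)\times\gen{t}$, the subgroups $\gen{a,b}$ and
$\gen{at,b}$ meet in the kernel of the map $F(a,b)\to\ZZ$ that counts the
exponent of $a$, and this kernel has infinite rank. An algorithm for
intersections must therefore begin by deciding finite generation.

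In the two problems below, $G$ is a finitely generated group, elements are given
as words in its generators, and subgroups are given by finite generating sets.

\begin{sip}
On input $H,K\le G$, determine whether $H\cap K$ is finitely generated. If it is,
output a finite generating set.
\end{sip}

\begin{esip}
On input $H,K\le G$ and $u,v\in G$, solve \SIP\ for $H$ and $K$. If $H\cap K$ is
finitely generated, also output an element of $Hu\cap Kv$, or report that there
is none.
\end{esip}

The second problem was introduced in~\cite{DVZ} with left cosets. Taking
inverses converts one version into the other.

\begin{defn}
The \emph{right-angled Artin group} (RAAG) of a finite simple graph has one
generator for each vertex and, for each edge, a relation saying that its ends
commute. The graph is a \emph{Droms graph}, and the group a \emph{Droms group},
if no four vertices induce a path or a cycle.
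\end{defn}

\subsection{Results}

Our purpose is to reprove the main theorem of~\cite{DVZ}.

\begin{thm}[Delgado--Ventura--Zakharov]\label{thm:main}
$\ESIP(G)$, and hence $\SIP(G)$, is solvable for every Droms group $G$.
\end{thm}

A nonabelian Droms group is an amalgam of two smaller Droms groups over its
center. So Theorem~\ref{thm:main} follows by induction from the next result,
which we have not seen stated before.

\begin{thm}\label{thm:amalgam}
Let $A$ and $B$ be finitely generated groups with solvable \ESIP, and let $C$ be
a finitely generated subgroup that is central in both. Then $A*_CB$ has solvable
\ESIP.
\end{thm}

The idea is to intersect in two stages:
\[
   H\cap K=M\cap K,\qquad\text{where } M=H\cap KC .
\]
Since $KC$ contains $C$, the first stage behaves as in a free product, and $M$ is
read off a finite product automaton. Since $K$ is normal in $KC$ with abelian
quotient, the second stage asks for the kernel of a map from $M$ to a finitely
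generated abelian group. Finite generation of this kernel is either a question
inside one factor or a question of linear algebra.

The proof in~\cite{DVZ}, the only earlier one we know, has two separate inductive
steps. For free products it develops an effective version of Ivanov's
theory~\cite{Iva}, with subgroup-labelled vertices, six kinds of moves and Kurosh
decompositions. For direct products with $\ZZ^m$ it computes RAAG bases of
subgroups. That step relies on Droms' theorem that these subgroups are
RAAGs~\cite{Dro2}, on the algorithm of Kapovich--Weidmann--Myasnikov for
presenting them~\cite{KWM}, on the Hopf property, and on a theorem of
B.~Baumslag~\cite{Bau}. We use none of these results. Keeping the center inside
the amalgam lets us work with arbitrary generating sets throughout, and we never
need a basis, a presentation or a decomposition of a subgroup.

Several of our ingredients are known, although we prove them all. The saturation
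procedure of Section~\ref{ssec:sat} is that of Lohrey and Steinberg~\cite{LS},
who devised it, following Benois~\cite{Ben}, to simplify the membership algorithm
of~\cite{KWM}. Product automata go back to Stallings~\cite{Sta} and, for free
products, to Ivanov~\cite{Iva}; see~\cite{DLLRW1,DLLRW2} for general graphs of
groups. Exploring the product until an infinitely generated vertex group appears
is taken from~\cite{DVZ}. Viewing an intersection, modulo the center, as a normal
subgroup with abelian quotient comes from~\cite{DV,DVZ}. Lemma~\ref{lem:normal}
is a form of the classical theorems of Schreier and Baumslag~\cite{Bau} on
finitely generated normal subgroups. Finally, splitting a RAAG along a complete
subgraph is standard~\cite{Dro1,KWM}. Our contribution is the induction over
central amalgams, with the two-stage intersection that carries it out.

\medskip

Section~\ref{sec:prelim} fixes conventions and derives Theorem~\ref{thm:main}
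from Theorem~\ref{thm:amalgam}. Section~\ref{sec:contains} handles the case
$C\le K$, which is the first stage. Section~\ref{sec:general} handles the second
stage and proves Theorem~\ref{thm:amalgam}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algorithmic aspects}

Suppose that a set is known to be either empty or a right coset $Dg$ of a
finitely generated subgroup. To \emph{compute} the set means to decide which case
holds and, in the second case, to output $g$ and finitely many generators of $D$.
Thus \ESIP\ computes $Hu\cap Kv$ whenever $H\cap K$ is finitely generated. Taking
$K=1$, it decides membership in $Hu$, and in particular it solves the word
problem. An element known to lie in $H$ can then be written in the generators of
$H$ by enumeration.

In finitely generated abelian groups, linear algebra over $\ZZ$ solves \ESIP\ and
computes kernels, preimages and indices.

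\subsection{Central amalgams}

Let $G=A*_CB$ be as in Theorem~\ref{thm:amalgam}. The letter $X$ always stands
for one of the factors $A,B$. We generate $G$ by the generators of $A$ and $B$.
We also fix a presentation of the abelian group $C$, and expressions for its
generators in each factor.

The subgroup $C=A\cap B$ is central in $G$, and $G/C=(A/C)*(B/C)$. Call a product
$g_1\cdots g_n$ with $n\ge1$ \emph{reduced} if its \emph{syllables} $g_i$ lie
alternately in $A\setminus C$ and $B\setminus C$. The normal form theorem for the
free product $G/C$ (see~\cite[Chapter~IV, \S1]{LySch}) says the following.
\begin{itemize}
\item[(NF)] The elements represented by reduced products are exactly those of
$G\setminus C$. If two reduced products $g_1\cdots g_n$ and $g'_1\cdots g'_m$ are
equal in $G$, then $m=n$ and $g_i\in Cg'_i$ for all $i$.
\end{itemize}
We call $n$ the \emph{length} $|g|$ of $g=g_1\cdots g_n$, and we put $|g|=0$ for
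$g\in C$. So $A\cup B$ is the set of elements of length at most $1$. Membership
in $C$ is decidable in each factor, so any word can be effectively rewritten as a
reduced product or as an element of $C$. In particular, we can test whether an
element of $G$ lies in $A$, $B$ or $C$.

\subsection{Droms groups}

A vertex of a graph is \emph{central} if it is adjacent to all the others.

\begin{lem}[Wolk~\cite{Wol}; see also~\cite{Dro2}]\label{lem:wolk}
A nonempty connected Droms graph has a central vertex.
\end{lem}

\begin{proof}
Let $v$ have maximal degree. If $v$ is not central, there is a path $v,w,x$ with
$x$ at distance $2$ from $v$. Every neighbor $y\ne w$ of $v$ is adjacent to $w$,
since otherwise $y,v,w,x$ would induce a path or a cycle. As $w$ is also adjacent
to $v$ and $x$, we get $\deg w>\deg v$, a contradiction.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:amalgam}]
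We use induction on the number of vertices of the Droms graph defining $G$. If
the graph is complete or empty, then $G$ is free abelian and we are done.
Otherwise, remove the set $Z$ of central vertices. What remains is a nonempty
Droms graph with no central vertex. By Lemma~\ref{lem:wolk}, its vertices split
into nonempty sets $Y_1,Y_2$ with no edge between them.

Let $A$, $B$ and $C$ be the RAAGs of the subgraphs induced by $Z\cup Y_1$,
$Z\cup Y_2$ and $Z$. Then $C$ is a free abelian direct factor of both $A$ and
$B$, and comparing presentations gives $G=A*_CB$. The Droms groups $A$ and $B$
have solvable \ESIP\ by induction, so Theorem~\ref{thm:amalgam} applies.
\end{proof}

\section{The case $C\le K$}\label{sec:contains}

From now on, $G=A*_CB$ satisfies the hypotheses of Theorem~\ref{thm:amalgam}.

\subsection{Saturated automata}\label{ssec:sat}

An \emph{automaton} is a finite directed graph $\Gamma$ in which each edge has a
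\emph{type} $X\in\{A,B\}$ and a \emph{label} in $X$. A walk may cross an edge
backwards, and then it reads the inverse label. The label of a walk is the
product of the labels read. An \emph{$X$-walk} is a walk, possibly empty, using
only edges of type $X$.

Let $\Gamma(p,q)\subseteq G$ be the set of labels of walks from $p$ to $q$, and
let $\Gamma_X(p,q)\subseteq X$ be the set of labels of $X$-walks from $p$ to $q$.
Then $\Gamma(p,p)$ is a subgroup, and for every $g\in\Gamma(p,q)$ we have
\begin{equation}\label{eq:cosets}
  \Gamma(p,q)=\Gamma(p,p)\,g,\qquad \Gamma(q,q)=g^{-1}\,\Gamma(p,p)\,g .
\end{equation}
The subgroup $\Gamma(p,p)$ is the image of the fundamental group of a finite
graph, so a spanning tree yields finitely many generators for it. Hence we can
compute every $\Gamma(p,q)$. The same statements hold for $\Gamma_X$.

Conversely, given $H\le G$ and $u\in G$, we can build a connected automaton with
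$\Gamma(o,o)=H$ and $\Gamma(o,t)=Hu$. At a vertex $o$, attach closed paths
spelling the generators of $H$, and a path spelling $u$ whose end we call $t$.

\begin{defn}
An automaton $\Gamma$ is \emph{saturated} if
$\Gamma_A(p,q)\cap C=\Gamma_B(p,q)\cap C$ for all vertices $p,q$.
\end{defn}

\begin{lem}\label{lem:saturate}
Any automaton can be effectively made saturated by adding edges, without changing
the sets $\Gamma(p,q)$.
\end{lem}

\begin{proof}
All subgroups of $C$ are finitely generated, so $\ESIP(X)$ computes
$\Gamma_X(p,q)\cap C$. We compare these two sets, for $X=A,B$, by linear algebra
in $C$. If some $c$ lies in one but not the other, add an edge from $p$ to $q$
with label $c$ and with the type for which $c$ is missing. The new edge has the
same ends and label as an existing walk, so no set $\Gamma(\cdot,\cdot)$ changes.

Repeat as long as possible. Each step strictly enlarges one of the finitely many
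sets $\Gamma_X(p,q)\cap C$ and shrinks none. Each of these sets is empty or a
coset of a subgroup of $C$. Since ascending chains of subgroups of $C$ stabilize,
the process stops.
\end{proof}

\begin{lem}\label{lem:read}
Let $\Gamma$ be saturated and let $g\in\Gamma(p,q)$.
\begin{enumerate}
\item[\textup{(i)}] If $g\in X$, then $g\in\Gamma_X(p,q)$.
\item[\textup{(ii)}] If $g\notin C$, then there are a reduced product
$g=g_1\cdots g_n$ and vertices $p=p_0,\dots,p_n=q$ such that
$g_i\in\Gamma(p_{i-1},p_i)$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a walk from $p$ to $q$ with label $g$, cut into $k\ge1$ pieces that are
$A$-walks or $B$-walks, with $k$ as small as possible. Suppose $k\ge2$. Then the
types of the pieces alternate. No piece has its label in $C$, for by saturation
we could replace it by a walk of the other type and merge it with a neighbor. So
the labels of the pieces form a reduced product, and $|g|=k$. This proves (ii),
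which is trivial when $k=1$.

If $g\in X$, then $|g|\le1$, and so $k=1$. Either the single piece is an
$X$-walk, or $g\in A\cap B=C$ and saturation provides an $X$-walk. This
proves~(i).
\end{proof}

\begin{cor}\label{cor:factor}
For finitely generated $H\le G$, the subgroups $H\cap A$, $H\cap B$ and $H\cap C$
are finitely generated and computable, and membership in $H$ is decidable.
\end{cor}

\begin{proof}
Given $u\in G$, build a saturated $\Gamma$ with $\Gamma(o,o)=H$ and
$\Gamma(o,t)=Hu$. By Lemma~\ref{lem:read}(i), we have $H\cap X=\Gamma_X(o,o)$,
and $u\in H$ if and only if $1\in\Gamma_A(o,t)$. Now $\ESIP(A)$ decides the last
condition and computes $H\cap C=\Gamma_A(o,o)\cap C$.
\end{proof}

\subsection{An automaton for the intersection}

\begin{prop}\label{prop:product}
$\ESIP(G)$ is solvable on inputs $H,K,u,v$ with $C\le K$.
\end{prop}

\begin{proof}
Build connected saturated automata $\Gamma$ and $\Gamma'$ with
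\[
 \Gamma(o,o)=H,\quad \Gamma(o,t)=Hu,\qquad
 \Gamma'(o',o')=K,\quad \Gamma'(o',t')=Kv .
\]
For pairs of vertices $z=(p,p')$ and $w=(q,q')$, put
$I(z,w)=\Gamma(p,q)\cap\Gamma'(p',q')$. By Lemma~\ref{lem:read}(i),
\[
   I(z,w)\cap X=\Gamma_X(p,q)\cap\Gamma'_X(p',q').
\]
Hence $\ESIP(X)$ decides whether the subgroup $I(z,z)\cap X$ is finitely
generated. If it is, $\ESIP(X)$ also computes every set $I(z,w)\cap X$, which is
empty or a right coset of that subgroup.

We build an automaton $\Delta$ whose vertices are all the pairs, starting with no
edges. Put $z_0=(o,o')$. While the connected component of $z_0$ contains an
untreated vertex $z$, \emph{treat} $z$ by doing the following for $X=A,B$.
\begin{itemize}
\item If $I(z,z)\cap X$ is not finitely generated, abort.
\item Otherwise, add loops of type $X$ at $z$, labelled by generators of
$I(z,z)\cap X$. For each $w$ with $I(z,w)\cap X\ne\varnothing$, add an edge of
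type $X$ from $z$ to $w$, labelled by an element of that set.
\end{itemize}
There are finitely many pairs, so the process stops. Every edge of $\Delta$ is
matched by a walk with the same label in each of $\Gamma$ and $\Gamma'$. Thus
$\Delta(z,w)\subseteq I(z,w)$ at all times. Moreover, once $z$ has been treated,
\begin{equation}\label{eq:treated}
   I(z,w)\cap(A\cup B)\subseteq\Delta(z,w)\qquad\text{for all } w.
\end{equation}

Suppose that we abort at $z$. Pick $g\in\Delta(z_0,z)\subseteq I(z_0,z)$.
By~\eqref{eq:cosets}, $I(z,z)=g^{-1}(H\cap K)g$. This group meets a factor in a
subgroup that is not finitely generated. By Corollary~\ref{cor:factor}, $H\cap K$
is not finitely generated.

Suppose that we never abort. We claim that $I(z_0,w)=\Delta(z_0,w)$ for all $w$.
Let $g\in I(z_0,w)$. If $g\in C$, then $g\in\Delta(z_0,w)$
by~\eqref{eq:treated}. Otherwise, Lemma~\ref{lem:read}(ii) and (NF) give reduced
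products $g=g_1\cdots g_n=g'_1\cdots g'_n$ and pairs $z_i=(p_i,p'_i)$, running
from $z_0$ to $z_n=w$, such that
\[
  g_i\in\Gamma(p_{i-1},p_i),\qquad g'_i\in\Gamma'(p'_{i-1},p'_i),\qquad
  g_i\in Cg'_i .
\]
The group $\Gamma'(p'_{i-1},p'_{i-1})$ is a conjugate of $K$, so it contains $C$.
Therefore $g_i\in\Gamma'(p'_{i-1},p'_i)$ as well, and $g_i\in I(z_{i-1},z_i)$.
Using~\eqref{eq:treated} for $i=1,\dots,n$ in turn, we see that
$g_i\in\Delta(z_{i-1},z_i)$, so that $z_i$ lies in the component of $z_0$ and has
been treated. Hence $g\in\Delta(z_0,w)$, as claimed.

In particular, $H\cap K=\Delta(z_0,z_0)$ is finitely generated and
$Hu\cap Kv=\Delta(z_0,(t,t'))$. Both are computable from $\Delta$.
\end{proof}

\section{The general case}\label{sec:general}

\subsection{Preparation}

Call $r\in G\setminus C$ \emph{cyclically reduced} if $|r|$ is $1$ or even. An
element of odd length at least $3$ becomes shorter when conjugated by its first
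syllable. So every element of $G\setminus C$ can be effectively conjugated to a
cyclically reduced one.

\begin{lem}\label{lem:normal}
Let $M\le G$ be finitely generated and contained in neither $A$ nor $B$. Let $L$
be a normal subgroup of $M$ containing a cyclically reduced element $r$. Then $L$
is finitely generated if and only if $L(M\cap C)$ has finite index in $M$.
\end{lem}

\begin{proof}
If the index is finite, then $L(M\cap C)$ is finitely generated, and so is its
image $L/(L\cap C)$ in $G/C$. Since $L\cap C$ is finitely generated, so is $L$.

Conversely, let $L$ be finitely generated. We first arrange that $|r|$ is even.
Suppose that $|r|=1$, say $r\in A\setminus C$. Pick $x\in M\setminus A$ and write
$x=aya'$, where $a,a'\in A$ and $y$ is a reduced product that begins and ends in
$B\setminus C$. Then $rxrx^{-1}\in L$, and
\[
   a^{-1}(rxrx^{-1})a=(a^{-1}ra)\;y\;(a'ra'^{-1})\;y^{-1}
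\]
has length $2|y|+2$. Conjugating $L$ and $M$ by $a$ does not affect the index in
question. So we may assume that $r=r_1\cdots r_n$ is reduced with $n$ even.

Take a saturated automaton with $\Gamma(o,o)=L$. Let $m\in M$ and $k>|m|$. The
product $(r_1\cdots r_n)^k$ is reduced and has more than $|m|$ syllables. Modulo
$C$, multiplying it by $m^{\pm1}$ on one side affects at most $|m|$ of them. So
$mr^k$ ends in the same factor as $r_n$, and $r^km^{-1}$ begins in the same
factor as $r_1$. These factors are different. Hence reduced products for $mr^k$
and $r^km^{-1}$, placed side by side, form a reduced product for
$mr^{2k}m^{-1}\in L$. By Lemma~\ref{lem:read}(ii) and (NF), its initial segment
$mr^k$ lies in $\Gamma(o,p)\,C$ for some vertex $p$.

The set $\Gamma(o,p)\,C$ is a right coset of $LC$. It also contains $m$, because
$m=(mr^{-k}m^{-1})\,mr^k\in Lmr^k$. As $\Gamma$ is finite, $M$ is covered by
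finitely many right cosets of $LC$. So $M\cap LC=L(M\cap C)$ has finite index
in $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amalgam}}

Let $H,K,u,v$ be given. Since $C$ is central, there is a homomorphism
\[
   \varphi\colon KC\longrightarrow Q=C/(C\cap K),\qquad
   kc\longmapsto c\,(C\cap K),
\]
with kernel $K$. By Corollary~\ref{cor:factor}, we can compute the finitely
generated abelian group $Q$. We can also evaluate $\varphi(x)$, by searching for
$c\in C$ with $xc^{-1}\in K$. Put
\[
   M=H\cap KC,\qquad L=H\cap K=\ker(\varphi|_M).
\]

\medskip\noindent\emph{Step 1: computing $M$.}
The quotient $M/L$ embeds in $Q$, so it is finitely generated. Hence if $L$ is
finitely generated, so is $M$. Apply Proposition~\ref{prop:product} to
$H,KC,u,v$. If $M$ is not finitely generated, then neither is $L$, and we stop.
Otherwise we obtain generators $x_1,\dots,x_s$ of $M$, and we compute
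$Hu\cap KCv$.

\medskip\noindent\emph{Step 2: the cosets.}
If $Hu\cap KCv$ is empty, so is $Hu\cap Kv$. Otherwise $Hu\cap KCv=Mg$ for a
known $g$. Then $vg^{-1}\in KC$, and
\[
   Hu\cap Kv=Mg\cap Kv=\{\,mg : m\in M,\ \varphi(m)=\varphi(vg^{-1})\,\}.
\]
Linear algebra in $Q$ finds such an $m$, or shows that there is none.

\medskip\noindent\emph{Step 3: normal generators for $L$.}
Compute a basis of the kernel of the map $\ZZ^s\to Q$ that sends the $i$-th unit
vector to $\varphi(x_i)$. Let $R$ consist of the commutators $[x_i,x_j]$ and of
the elements $x_1^{\lambda_1}\cdots x_s^{\lambda_s}$, for $\lambda$ in this
basis. These words are defining relators for $M/L\cong\varphi(M)$ on the
generators $x_i$. So $L$ is the normal closure in $M$ of the finite set $R$.

\medskip\noindent\emph{Step 4: deciding whether $L$ is finitely generated.}
If $R\subseteq C$, then $L\le C$, and $L$ is finitely generated. Otherwise pick
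$r\in R\setminus C$. For this step only, conjugate all the data so that $r$ is
cyclically reduced. Test whether the $x_i$ all lie in one factor.
\begin{itemize}
\item Suppose that $M\le X$. Then $L=M\cap(K\cap X)$, and
Corollary~\ref{cor:factor} computes generators of $K\cap X$. So $\ESIP(X)$
decides whether $L$ is finitely generated.
\item Suppose that $M$ lies in neither factor. By Lemma~\ref{lem:normal}, $L$ is
finitely generated if and only if $\varphi(M\cap C)$ has finite index in
$\varphi(M)$. Corollary~\ref{cor:factor} computes $M\cap C$, and linear algebra
in $Q$ decides this condition.
\end{itemize}

\noindent\emph{Step 5: generators for $L$.}
Suppose that $L$ is finitely generated. Put $R_0=R$, and let $R_{j+1}$ consist of
$R_j$ and its conjugates by $x_1^{\pm1},\dots,x_s^{\pm1}$. By Step~3, $L$ is the
increasing union of the subgroups $\gen{R_j}$, so $R_{j+1}\subseteq\gen{R_j}$ for
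some $j$. We find such a $j$ using the membership test of
Corollary~\ref{cor:factor}. Then $\gen{R_j}$ is normal in $M$ and contains $R$,
so $R_j$ generates $L=H\cap K$.

This solves $\ESIP(G)$, and completes the proofs of Theorems~\ref{thm:amalgam}
and~\ref{thm:main}. \qed

\begin{thebibliography}{99}\small

\bibitem{Bau} B.~Baumslag, \emph{Intersections of finitely generated subgroups in
free products}, J. London Math. Soc. 41 (1966), 673--679.

\bibitem{Ben} M.~Benois, \emph{Parties rationnelles du groupe libre}, C. R. Acad.
Sci. Paris S\'er. A 269 (1969), 1188--1190.

\bibitem{DLLRW1} J.~Delgado, M.~Linton, J.~Lopez de Gamiz Zearra, M.~Roy and
P.~Weil, \emph{Pullbacks and intersections in categories of graphs of groups},
arXiv:2508.04362.

\bibitem{DLLRW2} J.~Delgado, M.~Linton, J.~Lopez de Gamiz Zearra, M.~Roy and
P.~Weil, \emph{The finitely generated intersection property in fundamental groups
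of graphs of groups}, arXiv:2512.12635.

\bibitem{DV} J.~Delgado and E.~Ventura, \emph{Algorithmic problems for
free-abelian times free groups}, J. Algebra 391 (2013), 256--283.

\bibitem{DVZ} J.~Delgado, E.~Ventura and A.~Zakharov, \emph{Intersection problem
for Droms RAAGs}, Internat. J. Algebra Comput. 28 (2018), no.~7;
arXiv:1709.01155.

\bibitem{Dro1} C.~Droms, \emph{Graph groups, coherence, and three-manifolds},
J. Algebra 106 (1987), 484--489.

\bibitem{Dro2} C.~Droms, \emph{Subgroups of graph groups}, J. Algebra 110 (1987),
519--522.

\bibitem{How} A.~G.~Howson, \emph{On the intersection of finitely generated free
groups}, J. London Math. Soc. 29 (1954), 428--434.

\bibitem{Iva} S.~V.~Ivanov, \emph{On the intersection of finitely generated
subgroups in free products of groups}, Internat. J. Algebra Comput. 9 (1999),
521--528.

\bibitem{KWM} I.~Kapovich, R.~Weidmann and A.~Myasnikov, \emph{Foldings, graphs
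of groups and the membership problem}, Internat. J. Algebra Comput. 15 (2005),
95--128.

\bibitem{LS} M.~Lohrey and B.~Steinberg, \emph{An automata theoretic approach to
the generalized word problem in graphs of groups}, Proc. Amer. Math. Soc. 138
(2010), 445--453; arXiv:0905.4395.

\bibitem{LySch} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory},
Springer, 1977.

\bibitem{Sta} J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71
(1983), 551--565.

\bibitem{Wol} E.~S.~Wolk, \emph{The comparability graph of a tree}, Proc. Amer.
Math. Soc. 13 (1962), 789--795.

\end{thebibliography}

\end{document}
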